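\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathcal C_\omega}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Oc}{\mathcal O_c(\mathcal C_\omega)}
\newcommand{\V}{\mathbb V}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Optimal domains for the torsional energy in cylinders]{Optimal domains for the torsional energy in cylinders:\\ a sharp spectral criterion and the planar case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the minimization of the torsional energy among sets of given volume in an infinite cylinder $\omega\times\R$, with Neumann conditions on the wall. We show that the bounded cylinder of height $h$ is the only minimizer, up to translations, as soon as $\lambda_1(\omega)h^2\ge 20$, where $\lambda_1(\omega)$ is the first nontrivial Neumann eigenvalue of the cross-section. This holds for every Lipschitz cross-section, and the constant $20$ is optimal in every dimension $N\ge3$. For $N=2$ we solve the problem for all volumes: in a strip of width $a$ the minimizers are half-disks for areas below $3a^2/\pi$, rectangles for areas above this value, and both at the transition.
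\end{abstract}

\maketitle

\section{Introduction}

Given $N\ge2$ and a bounded Lipschitz domain $\omega\subset\R^{N-1}$, consider the infinite cylinder $\Co:=\omega\times\R$. The \emph{torsion function} $u_\Omega$ of a set $\Omega\subset\Co$ of finite measure is the weak solution of
\[
\begin{cases}
-\Delta u=1&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega\cap\Co,\\
\frac{\partial u}{\partial\nu}=0&\text{on }\partial\Omega\cap\partial\Co,
\end{cases}
\]
and the \emph{torsional energy} of $\Omega$ is $\E(\Omega;\Co):=-\frac12\int_\Omega u_\Omega\,dx$. For $c>0$ we are concerned with the problem
\begin{equation}\label{problem}
\Oc:=\inf\{\E(\Omega;\Co);\ \Omega\in\A_{\omega,c}\},\qquad
\A_{\omega,c}:=\{\Omega\subset\Co;\ \Omega\text{ quasi-open},\ |\Omega|\le c\}.
\end{equation}
Caldiroli, Iacopetti and Pacella \cite[Theorem 1.1]{CIP} proved that the infimum is always attained, and that minimizers are bounded, connected open sets of measure $c$. Our aim is to identify these sets. The simplest candidate, for $c=h|\omega|$, is the bounded cylinder
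\[
\Omega_{\omega,h}:=\omega\times\left]-\tfrac h2,\tfrac h2\right[,\qquad \E(\Omega_{\omega,h};\Co)=-\frac{|\omega|h^3}{24}.
\]
Our first result gives a condition for its optimality in which $\omega$ enters only through its first nontrivial Neumann eigenvalue $\lambda_1(\omega)$.

\begin{theorem}\label{main1}
Let $N\ge2$.
\begin{itemize}
\item[(i)] Let $\omega\subset\R^{N-1}$ be a bounded Lipschitz domain, $h>0$ and $c=h|\omega|$. If
\begin{equation}\label{twenty}
\lambda_1(\omega)\,h^2\ge20,
\end{equation}
then the minimizers of \eqref{problem} are exactly the axial translates of $\Omega_{\omega,h}$.
\item[(ii)] If $N\ge3$, then for every $K\in\left]0,20\right[$ there exist a bounded Lipschitz domain $\omega\subset\R^{N-1}$ and $h>0$ such that $\lambda_1(\omega)h^2=K$ and $\Omega_{\omega,h}$ is not a minimizer of \eqref{problem} for $c=h|\omega|$.
\end{itemize}
\end{theorem}

Let us compare this with what was known. Afonso, Iacopetti and Pacella \cite{AIP} (see also \cite[Sect.~1]{CIP}) showed that $\Omega_{\omega,h}$ is stable under small deformations if $\lambda_1(\omega)h^2>4\beta$ and unstable if $\lambda_1(\omega)h^2<4\beta$, where $\beta\approx1.439$ solves $\sqrt\beta\tanh\sqrt\beta=1$. In \cite{CIP} it was conjectured that minimizers approach half-balls as $c\to0$ and bounded cylinders as $c\to\infty$. Both conjectures were recently settled by Liang and Wang \cite{LW}, whose work is the closest to the present one. They prove, in particular, that there is a finite height $h_*(\omega)\ge2\sqrt{\beta/\lambda_1(\omega)}$ such that $\Omega_{\omega,h}$ is a minimizer if and only if $h\ge h_*(\omega)$, with uniqueness for $h>h_*(\omega)$. For analogous large-volume results on the classical and the fractional perimeter, see \cite{RV} and \cite{Seo}.

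The main theorems of \cite{LW} give no upper bound for $h_*(\omega)$. Together with the lower bound just recalled, Theorem \ref{main1} yields
\[
4\beta\le\lambda_1(\omega)h_*(\omega)^2\le20,\qquad\text{and}\qquad \sup_{\omega\subset\R^{N-1}}\lambda_1(\omega)h_*(\omega)^2=20\quad\text{for each }N\ge3.
\]
Thus the height at which the bounded cylinder becomes globally optimal never exceeds $1.87$ times the height at which it becomes stable, whatever the dimension and the cross-section.

When $N=2$ the container is a strip, with $\omega=\left]0,a\right[$. It is shown in \cite[Sect.~6]{CIP} that a Steiner symmetric minimizer whose torsion function belongs to $W^{1,\infty}$ is either a half-disk or the region between two curves joining the walls; these curves were not identified. Liang and Wang \cite[Theorem 1.4]{LW} prove that $h_*\ge3a/\pi$, and leave open both the value of $h_*$ and the shape of minimizers at intermediate areas. Our second result answers these questions.

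\begin{theorem}\label{main2}
Let $\omega=\left]0,a\right[$ and $c>0$. Then
\begin{equation}\label{value}
\Oc=-\max\left\{\frac{c^2}{8\pi},\ \frac{c^3}{24a^2}\right\},
\end{equation}
and the minimizers of \eqref{problem} are exactly:
\begin{itemize}
\item[(i)] the half-disks of area $c$ centered on $\partial\Co$, if $c<3a^2/\pi$;
\item[(ii)] the axial translates of the rectangle $\Omega_{\omega,c/a}$, if $c>3a^2/\pi$;
\item[(iii)] the sets of both families, if $c=3a^2/\pi$.
\end{itemize}
\end{theorem}

In particular, for $N=2$ the optimal constant in \eqref{twenty} is $9$.

The two theorems are proved by different methods. Theorem \ref{main1} requires neither existence nor regularity of minimizers. The Poincar\'e inequality in $\omega$ turns the problem into one for the family of vertical slices of the torsion function. Carath\'eodory's theorem, used as in classical moment problems, reduces this family to just two slices. The resulting one-dimensional inequality is proved by duality, with an explicit cubic test function.

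Theorem \ref{main2} is tied to Serrin's overdetermined problem. After reflection across the walls, a minimizer becomes a solution of that problem on a flat cylinder. Besides disks and straight bands there are wavy periodic solutions \cite{FMW,PRS,CFM}, recently classified by Hauswirth and Mira \cite{HM}, and these have to be excluded. Eichmair and Koerber \cite{EK} proved that unbounded Serrin domains in Euclidean space are unstable. This does not decide stability at a fixed period, as the straight band shows. We prove that every wavy band is unstable at its own period, taking as test functions the positive and negative parts of $\log|4u_{zz}|$. The idea is borrowed from the theorem of Ritor\'e and Ros \cite{RR} on stable constant mean curvature tori. The Hopf differential $u_{zz}\,dz^2$ of a Serrin domain is also a basic tool in \cite{CFM,HM}, whose classification results we do not need.

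Sect.~\ref{S:prelim} collects the background material. The inequality for two slices is proved in Sect.~\ref{S:two}, and Theorem \ref{main1} in Sect.~\ref{S:cyl}. In Sect.~\ref{S:reg} we show that planar minimizers are smooth up to the walls and stable. Sect.~\ref{S:plane} contains the instability result and the proof of Theorem \ref{main2}.

The following notation is used throughout.
\begin{itemize}
\item Points of $\Co$ are written $x=(x',x_N)$, and $\nabla'$ is the gradient in $x'$.
\item $u^{x'}:=u(x',\cdot)$ is the vertical slice of a function $u$.
\item $|E|$ is the Lebesgue measure of $E$, and $\fint$ denotes an average.
\item $\|\cdot\|$ is the norm of $L^2(\R)$.
\item Quasi-open sets which differ by a set of zero capacity are identified.
\end{itemize}

\section{Preliminaries on the functional setting and on vertical slices}\label{S:prelim}

We first recall some facts from \cite[Sects.~2, 4 and 5]{CIP}. For a quasi-open set $\Omega$ of finite measure, $u_\Omega$ is the unique minimizer of
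\[
J(u):=\int_{\Co}\Big(\frac12|\nabla u|^2-u\Big)dx
\]
among the functions of $H^1(\Co)$ which vanish quasi everywhere outside $\Omega$. One has $u_\Omega\ge0$, $\Omega=\{u_\Omega>0\}$ and $\E(\Omega;\Co)=J(u_\Omega)$. Consequently
\begin{equation}\label{functional}
\Oc=\inf_{u\in\V_c}J(u),\qquad \V_c:=\{u\in H^1(\Co);\ u\ge0,\ |\{u>0\}|\le c\},
\end{equation}
and the minimizers of $J$ in $\V_c$ are precisely the torsion functions of the minimizers of \eqref{problem}. They exist, and each of them vanishes outside a bounded set and satisfies $|\{u>0\}|=c$. The Steiner symmetrization $u^\sharp$ of $u\in\V_c$ is obtained by replacing each slice by its symmetric decreasing rearrangement. It belongs to $\V_c$, and $J(u^\sharp)\le J(u)$.

For $\ell\ge0$ we set
\[
X_\ell:=\{v\in H^1(\R);\ v\ge0,\ |\{v>0\}|\le\ell\},\qquad F(v):=\int_\R\big((v')^2-2v\big)dy,\qquad w_\ell(y):=\frac12\Big(\frac{\ell^2}4-y^2\Big)^+ .
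\]
Then $w_h(x_N)$ is the torsion function of $\Omega_{\omega,h}$, and
\begin{equation}\label{wl}
\int_\R w_\ell\,dy=\int_\R(w_\ell')^2dy=\frac{\ell^3}{12},\qquad\int_\R w_\ell^2\,dy=\frac{\ell^5}{120}.
\end{equation}
If $u\in\V_c$, almost every slice of $u$ belongs to some $X_\ell$, and
\begin{equation}\label{slicing}
2J(u)=\int_{\Co}|\nabla'u|^2dx+\int_\omega F(u^{x'})\,dx'.
\end{equation}

\begin{lemma}\label{L:1d}
Let $h>0$ and $c=h|\omega|$.
\begin{itemize}
\item[(i)] If $v\in X_h$, then $F(v)\ge-h^3/12$, with equality only for the translates of $w_h$.
\item[(ii)] If $u\in\V_c$, $u^{x'}\in X_h$ for a.e.\ $x'$, and $J(u)\le-|\omega|h^3/24$, then $u(x)=w_h(x_N-t)$ for some $t\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\{v>0\}$ is a disjoint union of open intervals $I_j$ of lengths $\ell_j$. The minimum of $F$ on $H^1_0(I_j)$ is $-\ell_j^3/12$, and is attained only at a translate of $w_{\ell_j}$. Moreover $\sum_j\ell_j^3\le h^3$, with equality only for a single interval of length $h$. This gives (i). In (ii), by (i) and \eqref{slicing}, we have $\nabla'u=0$ and almost every slice is a translate of $w_h$. The conclusion follows because $\omega$ is connected.
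\end{proof}

In the planar case we also need the regularity of almost minimizers of the one-phase functional, due to David, Engelstein and Toro \cite{DT,DET}. We use it in the form given by De Silva and Savin \cite[Theorems 1.1, 1.2 and Sect.~3]{DS}; the singular set appearing there is empty in dimension two.

\begin{theorem}\label{T:almost}
Let $B_0\subset\R^2$ be a disk, let $\kappa,C>0$, and set $G_B(v):=\int_B(|\nabla v|^2+\kappa^2\chi_{\{v>0\}})\,dx$. Let $u\in H^1(B_0)$ be non-negative. Assume that
\[
G_B(u)\le(1+Cr)\,G_B(v)
\]
for every disk $B\subset\subset B_0$ of radius $r$ and every $v\in u+H^1_0(B)$. Then $u$ is locally Lipschitz in $B_0$. Moreover, near each point of $\partial\{u>0\}\cap B_0$, the set $\{u>0\}$ is, in suitable coordinates, the epigraph of a $C^{1,\alpha}$ function, for some $\alpha>0$.
\end{theorem}

\section{An inequality for two slices}\label{S:two}

The constant $20$ comes from the following inequality.

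\begin{proposition}\label{P:two}
Let $p,q>0$ with $p+q=1$, let $0\le\ell_1<\ell_2$ and $h:=p\ell_1+q\ell_2$. Then, for all $v_1\in X_{\ell_1}$ and $v_2\in X_{\ell_2}$,
\begin{equation}\label{two}
pF(v_1)+qF(v_2)+\frac{20}{h^2}\,pq\,\|v_1-v_2\|^2>-\frac{h^3}{12}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1:} normalization.

Symmetric decreasing rearrangement increases neither $F(v_i)$ nor $\|v_1-v_2\|$ (see \cite[Theorem 3.5 and Lemma 7.17]{LL}). So we may suppose that $v_i$ is even and vanishes for $|y|\ge\ell_i/2$. If $v_i$ is replaced by $t^2v_i(\cdot/t)$ and $\ell_i$ by $t\ell_i$, both sides of \eqref{two} are multiplied by $t^3$. Hence we may also suppose that $\ell_2=2$ and $\ell_1=2s$, with $0\le s<1$. Setting $H:=h/2=q+ps$, we have to show that
\[
P:=\int_0^1\Big[p\big((v_1')^2-2v_1\big)+q\big((v_2')^2-2v_2\big)+\frac{5pq}{H^2}(v_1-v_2)^2\Big]dy>-\frac{H^3}3 .
\]

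\noindent\textbf{Step 2:} for every $\theta\in C^1([0,1])$ with $\theta(0)=0$ one has
\begin{equation}\label{dual}
P+\frac{H^3}3\ge-pq(1-s)^2D(\theta),
\end{equation}
where
\[
D(\theta):=\frac{1+s+H}3-\frac2{1-s}\int_s^1y\theta\,dy+q\int_0^s\theta^2dy+p\int_0^1\theta^2dy+\frac{H^2}5\int_0^1(\theta')^2dy .
\]

Put $\phi:=(1-s)\theta$. We expand $\int_0^s(v_1'+y+q\phi)^2dy\ge0$ and $\int_0^1(v_2'+y-p\phi)^2dy\ge0$, and integrate the mixed terms by parts. Since $\phi(0)=0$, $v_1=0$ on $[s,1]$ and $v_2(1)=0$, we obtain
\begin{align*}
\int_0^1\big((v_1')^2-2v_1\big)dy&\ge2q\int_0^1\phi'v_1\,dy-\int_0^s(y+q\phi)^2dy,\\
\int_0^1\big((v_2')^2-2v_2\big)dy&\ge-2p\int_0^1\phi'v_2\,dy-\int_0^1(y-p\phi)^2dy.
\end{align*}
As $2\phi'(v_1-v_2)+\frac5{H^2}(v_1-v_2)^2\ge-\frac{H^2}5(\phi')^2$, it follows that
\begin{align*}
-P&\le p\int_0^s(y+q\phi)^2dy+q\int_0^1(y-p\phi)^2dy+\frac{pqH^2}5\int_0^1(\phi')^2dy\\
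&=\frac{ps^3+q}3+pq\left[-2\int_s^1y\phi\,dy+q\int_0^s\phi^2dy+p\int_0^1\phi^2dy+\frac{H^2}5\int_0^1(\phi')^2dy\right].
\end{align*}
Now \eqref{dual} follows from the identity $ps^3+q-H^3=pq(1-s)^2(1+s+H)$.
\medskip

\noindent\textbf{Step 3:} $D(\theta)<0$ for $\theta(y):=y+q\eta(y)$, where $\eta(y):=\frac32y-\frac56y^3$.

We have
\[
\int_0^sy\eta\,dy=\frac{s^3}2-\frac{s^5}6,\qquad\int_0^1\eta^2dy=\frac{22}{63},\qquad\eta(1)=\frac23,\qquad\int_0^1(\eta')^2dy=1 .
\]
With $\gamma:=\frac15\big(1+\frac43q+q^2\big)$, the five terms of $D(\theta)$ are therefore
\begin{align*}
\frac{1+s+H}3&=\frac{1+2s}3+\frac{q(1-s)}3,\\
-\frac2{1-s}\int_s^1y\theta\,dy&=-\frac23(1+q)(1+s+s^2)+\frac q3(s^3+s^4),\\
q\int_0^s\theta^2dy&=\frac{qs^3}3+q^2\Big(s^3-\frac{s^5}3\Big)+q^3\int_0^s\eta^2dy,\\
p\int_0^1\theta^2dy&=\frac{1+q}3-q^2\,\frac{20+22q}{63},\\
\frac{H^2}5\int_0^1(\theta')^2dy&=\gamma\,(q+ps)^2 .
\end{align*}
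Their sum is
\[
D(\theta)=\gamma(q+ps)^2-q^2\frac{20+22q}{63}-\frac23s^2-qs\Big(1+\frac{2s(1-s)}3-\frac{s^3}3\Big)+q^2s^2\Big(s-\frac{s^3}3\Big)+q^3\int_0^s\eta^2dy .
\]
On $[0,1]$ we have
\[
1+\frac{2s(1-s)}3-\frac{s^3}3\ge\frac23,\qquad s-\frac{s^3}3\le\frac23,\qquad 0\le\eta\le\eta\big(\sqrt{3/5}\big)=\sqrt{3/5}.
\]
Hence
\[
D(\theta)\le q^2\Big[\gamma-\frac{20+22q}{63}\Big]+qs\Big[2p\gamma-\frac23+\frac35q^2\Big]+s^2\Big[p^2\gamma-\frac23(1-q^2)\Big].
\]
Since $\gamma\le\frac15+\frac7{15}q$, the first bracket is at most $-\frac{37}{315}p<0$. Since $q^2(1-q)\le\frac4{27}$, the second one equals
\[
\frac1{15}\big(-4+2q+q^2+6q^2(1-q)\big)\le\frac1{15}\Big(-1+\frac{24}{27}\Big)<0 .
\]
The third one is non-positive, because $\gamma\le\frac23$ and $p^2\le p(1+q)=1-q^2$. Thus $D(\theta)<0$, and \eqref{dual} gives $P>-H^3/3$.
\end{proof}

\section{Optimality of the bounded cylinder}\label{S:cyl}

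The next standard fact allows us to pass from two slices to arbitrary functions.

\begin{lemma}\label{L:car}
Let $\omega_0\subset\omega$ have full measure and let $\ell,e\colon\omega_0\to\R$ be integrable. Then there exist $\xi_1,\xi_2\in\omega_0$, possibly equal, and $p,q>0$ with $p+q=1$, such that
\[
p\,\ell(\xi_1)+q\,\ell(\xi_2)=\fint_\omega\ell\,dx',\qquad p\,e(\xi_1)+q\,e(\xi_2)\le\fint_\omega e\,dx'.
\]
\end{lemma}

\begin{proof}
The mean $m\in\R^2$ of the map $(\ell,e)$ lies in the convex hull of its image $S$. Indeed, otherwise $S$ would be contained in a closed half-plane bounded by a line through $m$. Almost all values of the map would then lie on that line, and hence in one of its two open half-lines issuing from $m$. This is impossible, as their mean is $m$.

By Carath\'eodory's theorem, $m$ belongs to a possibly degenerate triangle with vertices in $S$. The lowest point of this triangle on the vertical line through $m$ lies on an edge, so it is a convex combination of two points of $S$. If it is a vertex, we take $\xi_1=\xi_2$ and $p=q=\frac12$.
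\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}-(i)]
Let $u\in\V_c$ and let $\bar u(y):=\fint_\omega u(x',y)\,dx'$, so that $\bar u\in L^2(\R)$. Define
\[
\ell(x'):=|\{u^{x'}>0\}|+\frac{c-|\{u>0\}|}{|\omega|},\qquad e(x'):=F(u^{x'})+\frac{20}{h^2}\|u^{x'}-\bar u\|^2 .
\]
These functions are integrable and $\fint_\omega\ell\,dx'=h$. On a set $\omega_0$ of full measure they are finite and $u^{x'}\in X_{\ell(x')}$. The Poincar\'e inequality on each horizontal section and \eqref{twenty} give
\[
\int_{\Co}|\nabla'u|^2dx\ge\lambda_1(\omega)\int_\omega\|u^{x'}-\bar u\|^2dx'\ge\frac{20}{h^2}\int_\omega\|u^{x'}-\bar u\|^2dx'.
\]
Hence $2J(u)\ge\int_\omega e\,dx'$, by \eqref{slicing}. Take $\xi_1,\xi_2,p,q$ from Lemma \ref{L:car}, and write $v_i:=u^{\xi_i}$ and $\ell_i:=\ell(\xi_i)$, labelled so that $\ell_1\le\ell_2$. Then $p\ell_1+q\ell_2=h$ and
\begin{equation}\label{reduction}
\frac{2J(u)}{|\omega|}\ge p\,e(\xi_1)+q\,e(\xi_2)=pF(v_1)+qF(v_2)+\frac{20}{h^2}\Big(pq\|v_1-v_2\|^2+\|pv_1+qv_2-\bar u\|^2\Big).
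\end{equation}
If $\ell_1<\ell_2$, the right-hand side is strictly larger than $-h^3/12$, by Proposition \ref{P:two}. If $\ell_1=\ell_2=h$, it is at least $-h^3/12$, by Lemma \ref{L:1d}-(i). So $J(u)\ge-|\omega|h^3/24$, and $\Omega_{\omega,h}$ is a minimizer.

Suppose now that $J(u)=-|\omega|h^3/24$. Then $\ell_1=\ell_2=h$, and \eqref{reduction} forces $v_1=v_2=\bar u=w_h(\cdot-t)$ for some $t\in\R$. Since $u\ge0$ and $\bar u(y)=0$ for $|y-t|\ge h/2$, the function $u$ vanishes a.e.\ in $\{|x_N-t|\ge h/2\}$. Thus almost all its slices belong to $X_h$, and Lemma \ref{L:1d}-(ii) shows that $u$ is the torsion function of a translate of $\Omega_{\omega,h}$.
\end{proof}

The constant is approached by dumbbells with one small lobe.

\begin{proof}[Proof of Theorem \ref{main1}-(ii)]
Fix $K\in\left]0,20\right[$, choose $q\in\left]0,1\right[$ with $K<10(1+q)$, and let $p:=1-q$. We first take $N=3$. For $0<\e<1$ consider the polygon $\omega_\e:=A_1\cup R_\e\cup A_2$, of area $1+\e$, where
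\[
A_1:=\left]-p,0\right[\times\left]0,1\right[,\qquad R_\e:=[0,1]\times\left]0,\e\right[,\qquad A_2:=\left]1,1+q\right[\times\left]0,1\right[ .
\]
Let $\zeta$ be equal to $0$ in $A_1$, to $x_1$ in $R_\e$ and to $1$ in $A_2$. Note that $\int_{\omega_\e}|\nabla\zeta|^2dx'=\e$.
\medskip

\noindent\textbf{Step 1:} $\lambda_1(\omega_\e)/\e\to1/(pq)$ as $\e\to0^+$.

This kind of asymptotics is classical, and we include the short argument. Using $\zeta-\fint_{\omega_\e}\zeta$ as a test function we get $\lambda_1(\omega_\e)\le\e/(pq)+o(\e)$.

For the lower bound, let $\varphi$ be an eigenfunction for $\lambda_1(\omega_\e)$ with unit $L^2$ norm. Let $m_i$ be its mean on $A_i$, and let $S_i$ be the segment of length $\e$ along which $R_\e$ meets $\partial A_i$. The numbers $m_i$ are bounded, and the Poincar\'e and trace inequalities in the fixed rectangles $A_i$ give
\[
\|\varphi-m_i\|_{L^2(A_i)}+\|\varphi-m_i\|_{L^4(\partial A_i)}\le C\sqrt\e .
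\]
By H\"older's inequality, $\fint_{S_i}\varphi=m_i+O(\e^{1/4})$ and $\int_{S_i}\varphi^2\to0$. Consequently
\[
\int_{R_\e}\varphi^2\le2\int_{S_1}\varphi^2+2\int_{R_\e}(\partial_1\varphi)^2\to0 .
\]
From $\int_{\omega_\e}\varphi=0$ and $\int_{\omega_\e}\varphi^2=1$ we now deduce that $pm_1+qm_2\to0$ and $pm_1^2+qm_2^2\to1$. Hence $pq(m_2-m_1)^2\to1$, and
\[
\lambda_1(\omega_\e)\ge\int_{R_\e}(\partial_1\varphi)^2\ge\e\Big(\fint_{S_2}\varphi-\fint_{S_1}\varphi\Big)^2=\frac\e{pq}+o(\e).
\]

\noindent\textbf{Step 2:} construction of a competitor.

Define $h$ by $\lambda_1(\omega_\e)h^2=K$, and let $L:=h(1+\e)/(q+\e)$. Then $L/h\to1/q$ and, by Step 1, $\e L^2\to Kp/q$. The function $v(x):=\zeta(x')w_L(x_3)$ satisfies $|\{v>0\}|=h|\omega_\e|$. By \eqref{wl},
\[
\min_{t>0}J(tv)=-\frac{\big(\int v\,dx\big)^2}{2\int|\nabla v|^2dx}=-\frac{L^3}{24}\cdot\frac{(q+\e/2)^2}{q+\e/3+\e L^2/10}.
\]
The ratio of this number to $-|\omega_\e|h^3/24$ tends to $(q^2+Kp/10)^{-1}$. This limit is larger than $1$, because $Kp/10<p(1+q)=1-q^2$. So $\Omega_{\omega_\e,h}$ is not a minimizer when $\e$ is small.

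If $N>3$, we use the cross-section $\omega_\e\times\left]0,1\right[^{N-3}$. For small $\e$ its first nontrivial Neumann eigenvalue is $\min\{\lambda_1(\omega_\e),\pi^2\}=\lambda_1(\omega_\e)$, and Step 2 is unchanged.
\end{proof}

\section{Regularity and stability of planar minimizers}\label{S:reg}

From now on $N=2$ and $\omega=\left]0,a\right[$. To remove the walls we work on the flat cylinder
\[
M:=(\R/2a\mathbb Z)\times\R,\qquad\text{with}\qquad J_M(v):=\int_M\Big(\frac12|\nabla v|^2-v\Big)dx .
\]
The \emph{double} of $u\in H^1(\Co)$ is the function $U\in H^1(M)$ given by $U(x_1,x_2):=u(|x_1|,x_2)$ for $|x_1|<a$. In this section $U$ is the double of an arbitrary minimizer of $J$ in $\V_c$. Thus $U$ has compact support, $|\{U>0\}|=2c$ and $J_M(U)=2\Oc<0$.

\begin{lemma}\label{L:double}
If $v\in H^1(M)$, $v\ge0$ and $|\{v>0\}|\le2c$, then $J_M(v)\ge J_M(U)$.
\end{lemma}

\begin{proof}
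The measure $\mu(t)$ of $\{v>0\}\cap\{t<x_1<t+a\}$ is continuous in $t$, and $\mu(0)+\mu(a)=|\{v>0\}|$. So, for some $t$, each of the strips $\{t<x_1<t+a\}$ and $\{t+a<x_1<t+2a\}$ contains half of the measure of $\{v>0\}$. Applying \eqref{functional} in both strips we get $J_M(v)\ge2\Oc$.
\end{proof}

\begin{proposition}\label{P:reg}
The function $U$ is Lipschitz continuous, and $\{U>0\}$ is a smooth bounded open subset of $M$. In particular, it has finitely many components, with disjoint closures. There is $\kappa>0$ such that, for each component $D$, one has $U\in C^\infty(\overline D)$ and
\begin{equation}\label{over}
-\Delta U=1\ \text{ in }D,\qquad U=0\ \text{ and }\ \frac{\partial U}{\partial\nu}=-\kappa\ \text{ on }\partial D .
\end{equation}
\end{proposition}

\begin{proof}
We treat the constraint by the usual device of restoring the volume far from the point under consideration (compare \cite{B}).
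\medskip

\noindent\textbf{Step 1:} a Lagrange multiplier.

For $Y\in C_c^\infty(M;\R^2)$ and small $|t|$, let $U_t:=U\circ(\mathrm{id}+tY)^{-1}$. A change of variables shows that $2J_M(U_t)$ and $|\{U_t>0\}|$ are smooth functions of $t$. Their derivatives at $t=0$ are
\[
j(Y):=\int_M\big[(|\nabla U|^2-2U)\operatorname{div}Y-2\nabla U\cdot DY\,\nabla U\big]dx,\qquad m(Y):=\int_{\{U>0\}}\operatorname{div}Y\,dx .
\]
If $Y_0=(0,x_2)$ near the support of $U$, then $m(Y_0)=2c>0$ and $j(Y_0)=2J_M(U)-2\int_M(\partial_2U)^2dx<0$. By Lemma \ref{L:double}, we can apply the Lagrange multiplier rule to the two-parameter family $\mathrm{id}+tY+t'Y_0$. This gives
\begin{equation}\label{lagrange}
j(Y)=-\kappa^2m(Y)\quad\text{for all }Y,\qquad\text{where }\kappa:=\sqrt{-j(Y_0)/m(Y_0)}>0 .
\end{equation}

\noindent\textbf{Step 2:} $U$ satisfies the hypothesis of Theorem \ref{T:almost} near each $z_0\in M$.

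Fix $0<r_0<a$ with $\pi r_0^2<2c$. The function $\chi_{\{U>0\}}$ is not a.e.\ constant in the connected open set $M\setminus\overline{B_{r_0}(z_0)}$. Hence there is a field $Y$ supported in that set with $m(Y)=1$. In the rest of this step, constants depend only on $U$ and $Y$.

Let $B\subset\subset B_{r_0}(z_0)$ be a disk of small radius $r$, and let $v\in U+H^1_0(B)$. As $G_B(v^+)\le G_B(v)$, we may assume that $v\ge0$. The number $\delta:=|\{v>0\}\cap B|-|\{U>0\}\cap B|$ satisfies
\[
|\delta|\le\pi r^2,\qquad|\delta|\le\kappa^{-2}\big(G_B(U)+G_B(v)\big).
\]
Since $r$ is small, there is $t=-\delta+O(\delta^2)$ such that $|\{U_t>0\}|=2c-\delta$. By \eqref{lagrange},
\[
2J_M(U_t)=2J_M(U)+\kappa^2\delta+O(\delta^2).
\]
The function equal to $v$ in $B$ and to $U_t$ outside $B$ is admissible in Lemma \ref{L:double}. Therefore
\[
G_B(U)\le G_B(v)+2\int_B|U-v|\,dx+C\delta^2 .
\]
The gradients of $U$ and $v$ vanish a.e.\ on the respective zero sets, so the Poincar\'e inequality gives
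\[
\int_B|U-v|\,dx\le Cr\int_B\big(|\nabla U|+|\nabla v|\big)dx\le\frac{Cr}{2\kappa}\big(G_B(U)+G_B(v)\big).
\]
Altogether, $G_B(U)\le G_B(v)+Cr\big(G_B(U)+G_B(v)\big)$. For small $r$ this implies $G_B(U)\le(1+C'r)G_B(v)$, as required.
\medskip

\noindent\textbf{Step 3:} conclusion.

By Theorem \ref{T:almost}, $U$ is Lipschitz and $\{U>0\}$ is a bounded open set of class $C^{1,\alpha}$. Lemma \ref{L:double}, applied to perturbations supported in this set, gives $-\Delta U=1$ there. Hence $U$ is $C^{1,\alpha}$ up to the boundary. In $\{U>0\}$ the integrand of $j(Y)$ is the divergence of $(|\nabla U|^2-2U)Y-2(Y\cdot\nabla U)\nabla U$. So \eqref{lagrange} becomes
\[
\int_{\partial\{U>0\}}\big(|\nabla U|^2-\kappa^2\big)\,Y\cdot\nu\,d\sigma=0\qquad\text{for all }Y,
\]
which proves \eqref{over}. Finally, a $C^{1,\alpha}$ free boundary in problem \eqref{over} is smooth, and $U$ is smooth up to it, by the hodograph method of Kinderlehrer and Nirenberg \cite{KN}.
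\end{proof}

We identify $\R^2$ with $\mathbb C$. On $\partial D$ let $\nu$ be the outer unit normal, $\tau:=i\nu$ the unit tangent, and $k$ the curvature, defined by $\partial_\tau\nu=k\tau$; thus $k>0$ for a disk. Differentiating $\nabla U=-\kappa\nu$ along $\partial D$ and using the equation, we find
\begin{equation}\label{hessian}
\nabla^2U(\tau,\tau)=-\kappa k,\qquad \nabla^2U(\tau,\nu)=0,\qquad \nabla^2U(\nu,\nu)=\kappa k-1\qquad\text{on }\partial D .
\end{equation}
The next lemma is the usual second-order condition for a minimum.

\begin{lemma}\label{L:stable}
For every component $D$ of $\{U>0\}$,
\begin{equation}\label{stable}
Q(\varphi):=\int_D|\nabla\varphi|^2dx-\int_{\partial D}\Big(\frac1\kappa-k\Big)\varphi^2d\sigma\ge0\qquad\text{for all }\varphi\in H^1(D)\text{ with }\int_{\partial D}\varphi\,d\sigma=0 .
\end{equation}
\end{lemma}

\begin{proof}
By density and the Dirichlet principle, it is enough to consider harmonic functions $\varphi\in C^\infty(\overline D)$. Let $D_t$ be obtained by moving $\partial D$ by $(t\varphi+\rho(t))\nu$, where the constant $\rho(t)=O(t^2)$ is chosen by the implicit function theorem so that $|D_t|=|D|$. Let $u_t\in H^1_0(D_t)$ solve $-\Delta u_t=1$, and set $T(t):=\int_{D_t}u_t\,dx=-2J_M(u_t)$. For small $|t|$ the set $D_t$ does not meet the other components. By Lemma \ref{L:double}, $T$ has a maximum at $t=0$.

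Let $V_t$ be the normal velocity of $\partial D_t$. It has zero mean, and $V_0=\varphi$. Hadamard's formula \cite[Chap.~5]{HP} gives
\[
T'(t)=\int_{\partial D_t}|\nabla u_t|^2V_t\,d\sigma=\int_{\partial D_t}\big(|\nabla u_t|^2-\kappa^2\big)V_t\,d\sigma .
\]
The factor in parentheses vanishes for $t=0$, so only its derivative contributes to $T''(0)$. The shape derivative $\partial_tu_t|_{t=0}$ is harmonic with boundary values $-\varphi\,\partial_\nu U$, hence it equals $\kappa\varphi$. By \eqref{hessian},
\[
0\ge T''(0)=2\int_{\partial D}\partial_\nu U\,\big(\kappa\,\partial_\nu\varphi+\varphi\,\nabla^2U(\nu,\nu)\big)\varphi\,d\sigma=-2\kappa^2Q(\varphi).\qedhere
\]
\end{proof}

\section{The overdetermined problem and the classification of planar minimizers}\label{S:plane}

We now show that the only stable annular solutions of \eqref{over} are straight bands.

\begin{proposition}\label{P:annulus}
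Let $D\subset M$ be a smooth bounded domain homeomorphic to an annulus, and let $U\in C^\infty(\overline D)$ solve \eqref{over} for some $\kappa>0$. If \eqref{stable} holds, then $D=\{t_1<x_2<t_2\}$ for some $t_1<t_2$.
\end{proposition}

\begin{proof}
Since $M$ is flat and $D$ is an annulus, the Gauss--Bonnet formula gives
\begin{equation}\label{GB}
\int_{\partial D}k\,d\sigma=0 .
\end{equation}
Write $z=x_1+ix_2$ and
\[
g:=4U_{zz}=\partial_{11}U-\partial_{22}U-2i\,\partial_{12}U .
\]
This function is single-valued on $\overline D$, and it is holomorphic because $\Delta U$ is constant. By \eqref{hessian},
\begin{equation}\label{hopf}
g\,\tau^2=\nabla^2U(\tau,\tau)-\nabla^2U(\nu,\nu)+2i\,\nabla^2U(\tau,\nu)=1-2\kappa k\qquad\text{on }\partial D .
\end{equation}

\noindent\textbf{Claim I:} $g$ has no zeros in $\overline D$, and $1-2\kappa k>0$ on $\partial D$.

The cylinder $M$ is conformally equivalent to $\mathbb C\setminus\{0\}$. So there is a conformal map $f$ from an annulus $\{1<|w|<R\}$ onto $D$, which extends to a diffeomorphism of the closures because $D$ is smooth. Its derivative $f'$, computed in the coordinate $z$, is single-valued. On both boundary circles $iwf'(w)$ is a nonzero real multiple of $\tau$. By \eqref{hopf}, the holomorphic function
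\[
\Phi(w):=\big(iwf'(w)\big)^2g(f(w))
\]
has the real boundary values $|wf'(w)|^2(1-2\kappa k)$. Hence $\Phi$ is a real constant, and $1-2\kappa k$ has the sign of $\Phi$ on all of $\partial D$. By \eqref{GB} the integral of $1-2\kappa k$ is positive. Thus $\Phi>0$, and the claim follows.
\medskip

\noindent\textbf{Claim II:} the harmonic function $\psi:=\log|g|\in C^\infty(\overline D)$ satisfies
\begin{equation}\label{robin}
\frac{\partial\psi}{\partial\nu}=\frac{e^\psi-1}\kappa,\qquad\frac1\kappa-k=\frac{e^\psi+1}{2\kappa}\qquad\text{on }\partial D .
\end{equation}

By \eqref{hopf} and Claim I, on $\partial D$ we have $e^\psi=1-2\kappa k$, which is the second identity, and $\arg g=-2\arg\tau$ modulo $2\pi$. The Cauchy--Riemann equations for a local branch of $\log g$, in the frame $(\nu,\tau)$, give
\[
\partial_\nu\psi=\partial_\tau\arg g=-2\,\partial_\tau\arg\tau=-2k=\frac{e^\psi-1}\kappa .
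\]

\noindent\textbf{Claim III:} $k\equiv0$.

Suppose not. By \eqref{GB}, $k$ takes both signs, and so does $\psi=\log(1-2\kappa k)$ on $\partial D$. Thus $\psi_1:=\max\{\psi,0\}$ and $\psi_2:=\min\{\psi,0\}$ both have nonzero trace. Since $\psi$ is harmonic,
\[
\int_D|\nabla\psi_j|^2dx=\int_D\nabla\psi\cdot\nabla\psi_j\,dx=\int_{\partial D}\psi_j\,\partial_\nu\psi\,d\sigma\qquad(j=1,2).
\]
Using \eqref{robin}, and the inequality $t(\tanh t-t)<0$ for $t\ne0$, we get
\[
Q(\psi_j)=\frac1\kappa\int_{\partial D}(e^{\psi}+1)\,\psi_j\Big(\tanh\frac{\psi_j}2-\frac{\psi_j}2\Big)d\sigma<0\qquad(j=1,2).
\]
Choose $t>0$ such that $\psi_1+t\psi_2$ has zero mean on $\partial D$. As $\psi_1\psi_2=0$ and $\nabla\psi_1\cdot\nabla\psi_2=0$ a.e.,
\[
Q(\psi_1+t\psi_2)=Q(\psi_1)+t^2Q(\psi_2)<0,
\]
which contradicts \eqref{stable}.
\medskip

By Claim III the two components of $\partial D$ are closed geodesics of $M$, that is, horizontal circles. The domain $D$ is the region between them.
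\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $A>0$ set
\[
\Theta(A):=\max\Big\{\frac{A^2}{8\pi},\ \frac{A^3}{48a^2}\Big\}.
\]
The two entries are the integrals of the Dirichlet torsion functions of a round disk and of a straight band in $M$ of area $A$. The right-hand side of \eqref{value} equals $-\frac14\Theta(2c)$.

The rectangle $\Omega_{\omega,c/a}$ has energy $-c^3/(24a^2)$. If $c\le3a^2/\pi$, a half-disk of area $c$ centered on $\partial\Co$ has radius at most $\sqrt6\,a/\pi<a$. It is therefore admissible, and its energy is $-c^2/(8\pi)$. Since $c^2/(8\pi)-c^3/(24a^2)$ has the sign of $3a^2/\pi-c$, we obtain
\begin{equation}\label{upper}
\Theta(2c)\le-4\,\Oc\qquad\text{for all }c>0 .
\end{equation}
Let $u$ be any minimizer of $J$ in $\V_c$. Then $u^\sharp$ is a minimizer as well, and the results of Sect.~\ref{S:reg} apply to the doubles $U$ and $U^\sharp$ of both functions.
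\medskip

\noindent\textbf{Step 1:} formula \eqref{value} holds, and $\{U^\sharp>0\}$ is either a round disk, with $c\le3a^2/\pi$, or a straight band, with $c\ge3a^2/\pi$.

Let $D_1,\dots,D_n$ be the components of $\{U^\sharp>0\}$. The function $U^\sharp$ is continuous, even in $x_2$ and non-increasing in $|x_2|$. Hence $D_j$ deformation retracts, along vertical segments, onto $D_j\cap\{x_2=0\}$. This set is an open arc or the whole circle.

In the first case $\overline{D_j}$ is a smooth closed topological disk, so it lifts isometrically to $\R^2$. By \eqref{over} and Serrin's theorem \cite{Se}, it is a round disk. Its radius is smaller than $a$, since its closure is embedded in $M$. In the second case $D_j$ is an annulus. By Lemma \ref{L:stable} and Proposition \ref{P:annulus}, it is a straight band.

As $\Theta(A)/A$ is strictly increasing and $\sum_j|D_j|=2c$, we infer that
\begin{equation}\label{count}
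-4\,\Oc=\sum_{j=1}^n\int_{D_j}U^\sharp\,dx\le\sum_{j=1}^n\Theta(|D_j|)\le\Theta(2c),
\end{equation}
where the last inequality is strict if $n\ge2$. By \eqref{upper}, equality holds throughout. So \eqref{value} holds, $n=1$, and the shape of $D_1$ realizes the maximum which defines $\Theta(2c)$.
\medskip

\noindent\textbf{Step 2:} identification of $u$.

If $\{U^\sharp>0\}$ is a band, its height is $h=c/a$. Rearrangement preserves the measure of positivity sets, so almost every slice of $u$ belongs to $X_h$. By Lemma \ref{L:1d}-(ii), $\{u>0\}$ is a translate of $\Omega_{\omega,h}$.

If $\{U^\sharp>0\}$ is a disk, then $U^\sharp$ vanishes on an open vertical strip of $M$, and hence so does $U$. Cutting $M$ inside this strip, we can regard $\{U>0\}$ as a smooth bounded open subset of $\R^2$. By Proposition \ref{P:reg} and Serrin's theorem all its components are round disks. The computation \eqref{count}, repeated for $U$, shows that there is only one. This disk is invariant under the reflection $x_1\mapsto-x_1$ of $M$, so its center lies on $\{x_1=0\}$ or on $\{x_1=a\}$. Thus $\{u>0\}$ is a half-disk centered on $\partial\Co$.

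Every minimizer is therefore one of the sets listed in (i)--(iii). Conversely, these sets attain the value \eqref{value}, as computed at the beginning of the proof.
\end{proof}

\begin{remark}
Lemma \ref{L:double} and \eqref{value} give the sharp Saint-Venant inequality on a flat cylinder of circumference $L$: the Dirichlet torsion function $u$ of any open set $\Omega$ of finite area satisfies
\[
\int_\Omega u\,dx\le\max\Big\{\frac{|\Omega|^2}{8\pi},\ \frac{|\Omega|^3}{12L^2}\Big\}.
\]
\end{remark}

\begin{remark}
For the half-cylinder $\mathcal C_\omega^+=\omega\times\left]0,+\infty\right[$, with Neumann conditions also on the base, one has $\mathcal O_c(\mathcal C_\omega^+)=\frac12\mathcal O_{2c}(\Co)$ in every dimension \cite[Sect.~7]{CIP}. By Theorem \ref{main1}, $\omega\times\left]0,h\right[$ is then a minimizer whenever $\lambda_1(\omega)h^2\ge5$. By Theorem \ref{main2}, in a half-strip of width $a$ the minimum is attained by a quarter-disk at a corner for $c\le3a^2/(2\pi)$, and by a rectangle for $c\ge3a^2/(2\pi)$.
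\end{remark}

\begin{thebibliography}{99}

\bibitem{AIP} D. G. Afonso, A. Iacopetti, F. Pacella, \emph{Energy stability for a class of semilinear elliptic problems}, J. Geom. Anal. \textbf{34} (2024).

\bibitem{B} T. Brian\c{c}on, \emph{Regularity of optimal shapes for the Dirichlet's energy with volume constraint}, ESAIM Control Optim. Calc. Var. \textbf{10} (2004), 99--122.

\bibitem{CIP} P. Caldiroli, A. Iacopetti, F. Pacella, \emph{A shape optimization problem in cylinders and related overdetermined problems}, arXiv:2409.09448.

\bibitem{CFM} A. Cerezo, I. Fern\'andez, P. Mira, \emph{On the classification of Serrin planar domains}, arXiv:2601.09649.

\bibitem{DET} G. David, M. Engelstein, T. Toro, \emph{Free boundary regularity for almost-minimizers}, Adv. Math. \textbf{350} (2019), 1109--1192.

\bibitem{DT} G. David, T. Toro, \emph{Regularity of almost minimizers with free boundary}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 455--524.

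\bibitem{DS} D. De Silva, O. Savin, \emph{Almost minimizers of the one-phase free boundary problem}, Comm. Partial Differential Equations \textbf{45} (2020), 913--930; arXiv:1901.02007.

\bibitem{EK} M. Eichmair, T. Koerber, \emph{Weakly stable solutions of Serrin's problem}, arXiv:2608.19986.

\bibitem{FMW} M. M. Fall, I. A. Minlend, T. Weth, \emph{Unbounded periodic solutions to Serrin's overdetermined boundary value problem}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 737--759.

\bibitem{HM} L. Hauswirth, P. Mira, \emph{All Serrin bands are unduloidal}, arXiv:2610.20581.

\bibitem{HP} A. Henrot, M. Pierre, \emph{Shape Variation and Optimization}, EMS Tracts in Mathematics 28, European Mathematical Society, 2018.

\bibitem{KN} D. Kinderlehrer, L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem{LW} X. Liang, W. Wang, \emph{Volume-dependent geometry and symmetry transitions of torsion optimizers in infinite cylinders}, arXiv:2610.25267.

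\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{PRS} F. Pacella, D. Ruiz, P. Sicbaldi, \emph{Nontrivial solutions to the relative overdetermined torsion problem in a cylinder}, preprint, 2024.

\bibitem{RR} M. Ritor\'e, A. Ros, \emph{Stable constant mean curvature tori and the isoperimetric problem in three space forms}, Comment. Math. Helv. \textbf{67} (1992), 293--305.

\bibitem{RV} M. Ritor\'e, E. Vernadakis, \emph{Large isoperimetric regions in the product of a compact manifold with Euclidean space}, Adv. Math. \textbf{306} (2017), 958--972.

\bibitem{Seo} J. Seo, \emph{Large-volume fractional isoperimetry on products of closed manifolds and Euclidean spaces}, arXiv:2610.08556.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\end{thebibliography}

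\end{document}
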